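\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\mathfrak b}
\newcommand{\diff}[2]{{\rm Diff}_{#1}(\C^{#2},0)}
\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\begin{document}

\title[Multiplier rigidity of up-diffeomorphisms]{Multiplier rigidity of unipotent parameterized diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We prove that a generic unfolding with at least two parameters of a tangent to the identity germ, of any finite codimension, is determined up to analytic conjugacy by the multipliers of its small periodic orbits. In codimension one a single parameter is enough. It suffices to know the multipliers of the fixed points and of the cycles of rotation number $1/q$. The hypotheses are explicit and hold for all versal polynomial families. The analogous statement fails at Siegel fixed points.

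\section{Introduction}
We show that the multipliers of periodic orbits form a complete system of analytic invariants for generic unfoldings of tangent to the identity germs.

We follow the terminology of Rib\'on \cite{R1}. Let $(x,y)$ be coordinates in $\C\times\C^n$. The group $\diff{p}{n+1}$ of parameterized diffeomorphisms consists of the germs $\varphi(x,y)=(\varphi_y(x),y)$. Those with $\varphi_0'(0)=1$ are the up-diffeomorphisms. The set ${\mathcal D}_f$ consists of the up-diffeomorphisms such that $(\varphi_y(x)-x)/f$ is a unit. A parameterized conjugation is {\it special} if it is the identity on the non-fibered components of $Fix\,\varphi$.

The formal classification is given in \cite{R1}. If $\varphi_0\neq Id$ and $f$ is reduced, the only special formal invariants are the residue functions, that is, the multipliers of the fixed points.

The known analytic invariants are of a different nature. They unfold the horn maps of \'Ecalle and Voronin \cite{E,V}, and they are defined on sectors of the parameter space. They were obtained by Marde\v{s}i\'c, Roussarie and Rousseau \cite{MRR} in codimension one, by Rib\'on \cite{R2} for one-parameter unfoldings, and by Rousseau \cite{Ro} for generic $k$-parameter unfoldings of codimension $k$. Christopher and Rousseau \cite{CR} determined the moduli that occur in codimension one. One purpose of this theory, in the spirit of Arnold's materialization of resonances \cite{A}, is to explain the analytic invariants by the fixed and periodic points of the unfolding. Glutsyuk \cite{G} recovers the horn maps as limits of transition maps between linearizing charts. The parametric resurgence of \cite{MRR} shows that non-linear horn maps force non-linearizable resonances. We prove that the multipliers of the cycles born at these resonances already contain all the analytic invariants.

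Let $P=(x^0,y^0)\in Fix\,\varphi$ and let $\varphi_P$ be the germ of $\varphi_{y^0}$ at $x^0$. Suppose that the iterate $\varphi_P^q$ is not the identity. For $y$ near $y^0$ let $p_1,\dots,p_m$ be the fixed points of $\varphi_y^q$ near $x^0$, repeated according to multiplicity. We define
\[ M_{q,P}(\varphi)=\prod_{j=1}^m\big(X-(\varphi_y^q)'(p_j)\big)\in\C\{y-y^0\}[X]. \]
We put $M_{q,P}(\varphi)=0$ if $\varphi_P^q=Id$. Two parameterized diffeomorphisms with the same fixed points are {\it isospectral} if they have the same polynomials $M_{q,P}$ for all $q\geq1$ and all fixed points $P$ in a neighborhood of the origin.

A fixed point $P$ is {\it double} if $\varphi_P-Id$ vanishes to order exactly two. It is {\it good} if, moreover, both horn maps of $\varphi_P$ are non-linear. We consider the following conditions near the origin.
\begin{itemize}
\item[(H1)] No germ $\varphi_P$ has finite order.
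\item[(H2)] The multiplier $\lambda=\partial\varphi_y/\partial x$ is a submersion on some smooth irreducible component $\gamma$ of $Fix\,\varphi$.
\item[(H3)] Every neighborhood of the origin in $\gamma$ contains a good point.
\end{itemize}

\begin{teo}\label{main}
Let $\varphi_1,\varphi_2\in{\mathcal D}_f$ and suppose that $\varphi_1$ satisfies {\rm(H1)--(H3)}. The following are equivalent.
\begin{enumerate}
\item $\varphi_1$ and $\varphi_2$ are conjugated by a special analytic diffeomorphism.
\item $\varphi_1$ and $\varphi_2$ are isospectral.
\item They have the same multipliers at the fixed points, and there is ${\mathcal Q}\subset{\mathbb N}$ with $\sum_{q\in{\mathcal Q}}1/q=\infty$ such that $M_{q,P}(\varphi_1)=M_{q,P}(\varphi_2)$ for all $q\in{\mathcal Q}$ and all $P\in\gamma$ with $\lambda(P)=e^{2\pi i/q}$.
\end{enumerate}
\end{teo}

\begin{cor}\label{generic}
Suppose $f(x,0)\not\equiv0$ and $df\wedge d(\partial f/\partial x)\neq0$ at the origin. Then {\rm(H1)--(H3)} hold for a residual set of elements of ${\mathcal D}_f$, in the sense of section \ref{sec:hyp}. They hold for every $\varphi\in{\mathcal D}_f$ whose maps $\varphi_y$ are rational of degree at least two.
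\end{cor}

The corollary covers the versal unfoldings $f=x^{k+1}+y_kx^{k-1}+\dots+y_2x+y_1$ for every $k\geq1$. Thus $(x+f,y)$ is characterized by its multipliers among all the elements of ${\mathcal D}_f$. One-parameter unfoldings of germs of codimension $k\geq2$ have no double points near the origin that satisfy our hypotheses, and we do not treat them.

Theorem \ref{main} is a local counterpart of the multiplier rigidity of rational maps \cite{McM,JX} and of H\'enon maps \cite{CD}. Those results are global and use hyperbolic sets, which are absent here. Some hypothesis is necessary. Indeed, the examples in \cite{R2} of non-conjugated unfoldings that are conjugated by a multivalued transformation over $y\neq0$ are isospectral. The unipotent character also matters.

\begin{pro}\label{siegel}
Let $\theta$ be a Brjuno number and let $\varphi_y(x)=e^{2\pi i\theta+y}x+O(x^2)$, $y\in(\C,0)$, satisfy {\rm(H1)}. There is a family isospectral to $\varphi$ that is not conjugated to $\varphi$ in $\diff{p}{2}$.
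\end{pro}

The proof of theorem \ref{main} starts near a good point. There the multipliers give one unfolded horn map, and only up to rescaling (section \ref{sec:mult}). The main step is to show that this horn map determines the other one, together with their relative scale, unless it is a ramified M\"obius map (section \ref{sec:weld}). We obtain a conjugation near every good point (section \ref{sec:conj}). An extension argument along the resonant hypersurfaces then reaches the more degenerate fixed points (section \ref{sec:glob}).

\section{Notations and definitions}
Consider a germ $g(w)=w+\sum c_iw^{1+i}$, either at $0$ (with $i>0$) or at $\infty$ (with $i<0$). We give weight $i$ to $c_i$. The {\it rescalings} of $g$ are the germs $g^{[s]}(w)=g(sw)/s$, whose coefficients are $s^ic_i$. A germ $\psi$ at $0$ is {\it ramified M\"obius} if $1/\psi(w)^k-1/w^k$ is constant for some $k\geq1$. In a connected holomorphic family this happens either everywhere, with the same $k$, or only inside a proper analytic subset.

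\begin{lem}\label{mon}
Let $g_1,g_2\neq Id$ be germs at $0$ as above. Then $g_2$ is a rescaling of $g_1$ if and only if $P(g_1)P'(g_2)=P(g_2)P'(g_1)$ for all monomials $P,P'$ of equal weight in the coefficients.
\end{lem}
\begin{proof}
Necessity is clear. The monomials $c_i^j$ and $c_j^i$ show that the same coefficients of $g_1$ and $g_2$ are non-zero. Their ratios $r_i$ satisfy $\prod r_i^{m_i}=1$ whenever $\sum im_i=0$. So $i\mapsto r_i$ extends to a homomorphism $\Z\to\C^*$.
\end{proof}

\begin{lem}\label{uniq}
Let $G$ be bounded and holomorphic in $\{|\omega|>K,\ |\arg\omega|<3\pi/4\}$. Then $G\equiv0$ if it vanishes at all large $q\in{\mathcal Q}$, where $\sum_{\mathcal Q}1/q=\infty$, or if it is $O(e^{-c|\omega|})$, $c>0$, on an imaginary half-axis.
\end{lem}
\begin{proof}
The map $\omega-K^2/\omega$ sends $\{|\omega|>K,\ {\rm Re}\,\omega>0\}$ onto a half-plane. A non-zero bounded function in a half-plane satisfies the Blaschke condition and has a convergent logarithmic integral.
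\end{proof}

\section{Return maps}\label{sec:ret}
This section adapts classical constructions \cite{Sh,MRR}. Write $y=(\mu,z)$, where $\mu$ is small and $z$ lies in a small polydisk $Z$. A family is {\it prepared} if
\[ \varphi_y(x)=x+x(x+\mu)U(x,y),\qquad \varphi_y'(0)=e^\mu . \]
The multiplier at $-\mu$ is $e^{\mu'}$ with $\mu'=-\mu+O(\mu^2)$. We put $\tau=2\pi i/\mu$ and $\tau'=-2\pi i/\mu'$. The function $a=e^{2\pi i(\tau'-\tau)}$ is holomorphic and non-zero at $\mu=0$. In sections \ref{sec:ret}--\ref{sec:conj}, $\varphi_1$ and $\varphi_2$ are prepared families with the same $\mu'$.

\subsection{Fatou coordinates}
Let $x=p(T)=\mu/(e^{-\mu T}-1)$, so that $e^{\mu T}=x/(x+\mu)$ and $p'=x(x+\mu)$. Let $\delta(T)$ be the distance from $T$ to $\tau\Z$. For $\mu=0$ we take $p=-1/T$ and $\delta=|T|$. We have $p=O(|\mu|+1/\delta)$ and $p'=O(\delta^{-2})$. The map $\varphi_y$ lifts to
\[ F(T)=T+\frac1\mu\log\Big(1+\frac{\mu U}{1+xU}\Big), \]
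which commutes with $T\mapsto T+\tau$. The function $F-T$ is holomorphic in $(x,y)$. It equals $1$ at $x=0$ and $\tau/\tau'$ at $x=-\mu$. Fix a small $\epsilon>0$. For $\delta$ large and $\mu$ small we get
\begin{equation}\label{est}
|F-T-1|\leq\epsilon,\qquad F'-1=O(\delta^{-2}),\qquad F_1-F_2=O(\delta^{-2}).
\end{equation}
Define $S^\pm=\{0<|\mu|<\mu_0,\ |\arg(\pm\tau)|<3\pi/4\}\times Z$, and put $\omega=\pm\tau$ in $S^\pm$. Consider
\[ \Sigma(R,\alpha)=\{T:|\arg(T-R)-\tfrac12\arg\omega|<\tfrac\pi2+\alpha\},\qquad Q(R,\alpha)=\Sigma\cap(\omega-\Sigma). \]
We choose $R$ large and then $\mu_0$ small. We write $\Sigma,Q$ for the sets with parameters $(R,\pi/16)$, and $\Sigma',Q'$ for those with $(2R,\pi/32)$. These sets have the following elementary properties, where $c>0$ is an absolute constant.
\begin{itemize}
\item $\Sigma'+\omega\subset\Sigma'$, and $\delta\geq cR$ in $Q$.
\item $Q'$ is star-shaped with respect to $\omega/2$. In $Q'$ the distance to $\partial Q$ is at least $c\min(|T|,|T-\omega|)$.
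\item $Q'\cap(Q'-\omega)=\Sigma'\cap(-\Sigma')$ consists of an upper and a lower cone. Their vertices are bounded and their axes have the directions $\pm ie^{i(\arg\omega)/2}$.
\end{itemize}
The {\it fundamental strip} is the region between the line $\omega/2+ie^{i(\arg\omega)/2}{\mathbb R}$ and its image by $F$.

\begin{lem}\label{fatou}
There is a univalent $\Phi:Q\to\C$ such that $\Phi\circ F=\Phi+1$, $\Phi(3R)=0$, and $e^{2\pi i\Phi}$ identifies the space of orbits in $Q$ with $\C^*$. It is holomorphic in $y$. Any solution of $\Psi\circ F=\Psi+1$ with bounded derivative near the fundamental strip is $\Phi$ plus a constant. If $d={\rm dist}(T,\partial Q)\geq10$ then
\begin{equation}\label{der}
\Phi'(T)=1/(F(T)-T)+O(d^{-2}).
\end{equation}
Similar statements hold in $\pm\Sigma$ for $\mu=0$, and in the half-planes $\pm{\rm Re}\,T>R$ for real $\mu$.
\end{lem}
\begin{proof}
The sides of the domain make angles at least $\pi/16$ with the horizontal. So each orbit crosses the domain from left to right and meets the fundamental strip once. Let $\ell$ be the left edge of the strip. The map $T+t\mapsto(1-t)T+tF(T)$, for $T\in\ell$ and $0\leq t\leq1$, is quasiconformal. Its Beltrami coefficient is holomorphic in $y$ when $\ell$ is kept fixed. The Ahlfors--Bers theorem \cite{AB} gives $\Phi$, as in \cite{Sh}.

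The function $\Psi\circ\Phi^{-1}$ extends to an entire function with bounded derivative that commutes with $t\mapsto t+1$. This gives uniqueness.

Koebe's theorem and $\int_T^{F(T)}\Phi'=1$ give $\Phi'=1/(F-T)+O(1/d)$. Cauchy's estimate and (\ref{est}) then give $\Phi''=O(d^{-2})$. The same integral now yields (\ref{der}).
\end{proof}

In particular $|\Phi'-1|\leq2\epsilon$ in $Q'$. Integrating (\ref{est}) and (\ref{der}) along segments from $\omega/2$, we see that
\begin{equation}\label{bdd}
\Phi_1-\Phi_2\ \text{ is bounded in $Q'$, uniformly in $y$.}
\end{equation}

\subsection{The pair $(\psi,\chi)$}
The formula $E(\Phi(T))=\Phi(T+\omega)$ in the two cones defines a map $E$ that commutes with $t\mapsto t+1$. It extends to two half-planes $\pm{\rm Im}\,t>K$, with $K$ independent of $y$.

The upper cone tends to $x=0$ in $S^+$ and to $x=-\mu$ in $S^-$. By (\ref{der}), the limits of $E(t)-t$ at the upper and lower ends are $(\tau,\tau')$ in $S^+$ and $(-\tau',-\tau)$ in $S^-$. So in the coordinate $w=e^{2\pi it}$ the map $E$ induces the {\it return maps}
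\[ L^\pm\psi^\pm\ \text{ at }0,\qquad aL^\pm\chi^\pm\ \text{ at }\infty,\qquad\text{where } L^+=e^{2\pi i\tau},\quad L^-=e^{-2\pi i\tau'}. \]
Here $\psi^\pm$ and $\chi^\pm$ are tangent to the identity. Since $|E'-1|\leq5\epsilon$, they are univalent in fixed neighborhoods of $0$ and $\infty$. Their coefficients are bounded holomorphic functions in $S^\pm$.

Let $y\to(0,z)$. By normality and uniqueness, $\Phi$ and $\Phi(\cdot+\omega)-\Phi(\omega-3R)$ converge to the attracting and repelling Fatou coordinates of $\varphi_{(0,z)}$. Thus $\psi^\pm$ and $\chi^\pm$ converge to the horn maps of $\varphi_{(0,z)}$, taken from the attracting to the repelling cylinder and normalized to be tangent to the identity. These limits are holomorphic in $z$.

\begin{lem}\label{cycles}
{\rm(a)} Let $y^0\in S^+$ with $\tau=q\in{\mathbb N}$. For $y$ near $y^0$, the small non-zero fixed points of $\varphi_y^q$ correspond, modulo $\varphi_y$, to those of $L^+\psi^+$. Corresponding points have inverse multipliers.

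{\rm(b)} If $\psi^+$ or $\psi^-$ is ramified M\"obius for all $y$, then {\rm(H1)} fails.
\end{lem}
\begin{proof}
(a) Lift $x$ to a point $T$ far along the upper cone and put $t=\Phi(T)$. Both $F^q(T)-T$ and $E(t)-t$ are close to $q$. Hence $\varphi^q(x)=x$ means $F^q(T)=T+\tau$. This is equivalent to $E(t)=t+q$, that is, to $w$ being fixed. Differentiating $\Phi\circ F^q=\Phi+q$ and the definition of $E$ gives $E'(t)(F^q)'(T)=1$.

(b) Choose $y$ such that the limit of $E(t)-t$ at the upper end is a rational number $m/N$ and $L^k\neq1$. The map $L\psi$ is affine in the variable $w^{-k}$, with slope $L^{-k}$, so its $N$-th iterate is the identity. Then $F^m(T)=T+N\omega$ far along the upper cone. Thus $\varphi_y^m=Id$ near one of the two fixed points.
\end{proof}

\section{The multipliers determine one return map}\label{sec:mult}
\begin{pro}\label{one}
Suppose that $\varphi_1$ satisfies {\rm(H1)}, and that $\varphi_1,\varphi_2$ have the same $M_{q,P}$ at the points $x=0$, $\mu=2\pi i/q$, for large $q\in{\mathcal Q}$. Then $\psi_2^+$ is a rescaling of $\psi_1^+\not\equiv Id$ outside a proper analytic subset of $S^+$.
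\end{pro}
\begin{proof}
We omit the sign $+$. By lemma \ref{cycles} neither $\psi_j$ is identically $Id$. Let $c_{j,k_j}$ be the first coefficient of $\psi_j$ that does not vanish identically. Call $y^0$ {\it resonant} if $\tau\in{\mathcal Q}$. By lemma \ref{uniq}, a non-zero bounded holomorphic function in $S^+$ is non-zero at some resonant point.

Put $g_j=\log(\psi_j/w)$. A small non-zero fixed point of $L\psi_j$ solves $g_j(w)=-\log L$, and its multiplier is $1+wg_j'(w)$. Near a resonant point where $c_{1,k_1}c_{2,k_2}\neq0$ this multiplier is $1-(k_j+o(1))\log L$. Hence $k_1=k_2=k$.

Consider the $k$-sheeted covering $s^kc_{1,k}=c_{2,k}$ of the connected set $c_{1,k}c_{2,k}\neq0$. On it we have the functions $d_i=c_{2,i}-s^ic_{1,i}$. We are done if all of them vanish on some component.

Otherwise, on each component let $i>k$ be the first index with $d_i\not\equiv0$. The product of the values of $c_{1,k}^id_i$ over the $k$ sheets extends to a non-zero bounded holomorphic function in $S^+$. Choose a resonant $y^0$ where neither this product nor $c_{1,k}c_{2,k}$ vanishes.

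Let $y\to y^0$ with $L\neq1$. By hypothesis and lemma \ref{cycles}, $L\psi_1$ and $L\psi_2$ have non-zero fixed points $w_1,w_2\to0$ with equal multipliers. Along a subsequence there is a branch of $s$ such that $w=w_1/s$ satisfies $w_2/w\to1$. The point $w$ is fixed by $L\psi_1^{[s]}$. Put $g=\log(\psi_1^{[s]}/w)$. Then $g_2=g+d_iw^i+O(w^{i+1})$ near $y^0$, with $d_i(y^0)\neq0$. The equation $g_2(w_2)=g(w)$ gives
\[ kc_{2,k}w^k\log(w_2/w)\sim-d_iw^i . \]
Therefore
\[ w_2g_2'(w_2)-wg'(w)\sim(i-k)d_iw^i\neq0 . \]
This contradicts the equality of the multipliers.
\end{proof}

\section{One return map determines the other}\label{sec:weld}
\subsection{Welding}
Consider data $(\psi,\chi,a)$ as above, and let $\Lambda$ be a small {\it independent} variable. Let $B$ and $A$ be the tangent to the identity solutions of
\[ B\circ(\Lambda\psi)=\Lambda B\ \text{ at }0,\qquad A\circ(a\Lambda\chi)=a\Lambda A\ \text{ at }\infty . \]
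The map $B=\lim\Lambda^{-m}(\Lambda\psi)^m$ is univalent in a fixed disk and holomorphic in $\Lambda$. It equals $\psi$ at $\Lambda=0$. Applying the same construction to $\chi^{-1}$ we get
\begin{equation}\label{A}
A(w)=a\Lambda\,\hat A(w/(a\Lambda)).
\end{equation}
Here $\hat A$ is univalent in a fixed neighborhood of $\infty$, is holomorphic in $\Lambda$, and equals $\chi^{-1}$ at $\Lambda=0$. So $A$ is defined outside a disk of radius $O(|\Lambda|)$, and it equals $Id$ at $\Lambda=0$.

Fix a small circle $\Gamma$ about $0$. Glue the inside of $A(\Gamma)$ to the outside of $B(\Gamma)$ by $B\circ A^{-1}$, and uniformize the resulting sphere. We obtain unique univalent maps $C$ and $D$ on these two disks such that
\[ C\circ A=D\circ B\ \text{ near }\Gamma,\qquad C(w)=w+O(w^2),\qquad D(\infty)=\infty . \]
They depend holomorphically on $\Lambda$ and on the data \cite{AB}. The coefficients of $C$ are bounded, by univalence. At $\Lambda=0$ we have $C=\psi$ and $D=Id$. The construction commutes with simultaneous rescaling of $\psi$ and $\chi$.

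For $y\in S^-$ we use two sets of data, each with a distinguished value of $\Lambda$:
\[
\begin{array}{lll}
{\rm(I)}&(\psi^-,\ \chi^-,\ a),&\Lambda(y)=L^-;\\[2pt]
{\rm(II)}&\big((\psi^-)^{-1},\ a(\chi^-)^{-1}(\cdot/a),\ 1/a\big),&\Lambda(y)=1/L^-.
\end{array}
\]
In each case $\Lambda(y)=O(e^{-c|\tau|})$ on one of the two real half-axes of $\mu$. The next lemma is a form of the compatibility condition of \cite{CR}.

\begin{lem}\label{compat}
In both cases, for small $\mu$ on that half-axis and $\Lambda=\Lambda(y)$, the germ $C^{-1}$ is a rescaling of the tangent to the identity linearizing map of $L^+\psi^+$.
\end{lem}
\begin{proof}
Now $\omega=-\tau$ is purely imaginary. Let $\Phi^\pm$ be the Fatou coordinate of $S^\pm$. Put $w=e^{2\pi i\Phi^-}$ and $\tilde w=e^{2\pi i\Phi^+(\cdot-\omega)}$. Their fundamental strips follow the two lines of slope $\pm1$ through $\omega/2$.

Let $u$ and $v$ be the analogous coordinates for the two half-planes in lemma \ref{fatou}. We take $u$ for the half-plane that contains the upper end of the strip of $w$. We extend $u$ and $v$ along orbits to a disk of fixed large radius about $\omega/2$. By uniqueness, translation by $\omega$ multiplies $u$ and $v$ by constants.

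The four rays from $\omega/2$ define four half-cylinders of orbits. We prolong them so that they share an annulus ${\mathcal A}$ of orbits passing near $\omega/2$. Each of the cylinders of $w,\tilde w,u,v$ is the union of an upper and a lower half-cylinder. This gives four univalent changes of coordinate, all defined on disks containing ${\mathcal A}$:
\[ w\mapsto u\ \text{ and }\ v\mapsto\tilde w\ \text{ around }0,\qquad w\mapsto v\ \text{ and }\ u\mapsto\tilde w\ \text{ around }\infty . \]
The coordinates $u$ and $v$ linearize the return maps of both sectors.

Consider case (I). Since $|(\Phi^-)'-1|\leq2\epsilon$, we have $|\Lambda|^{2/3}<|w|<|\Lambda|^{1/3}$ on ${\mathcal A}$. So ${\mathcal A}$ lies in the domains of $A$ and $B$. After multiplying $u$ and $v$ by constants we have $u=B(w)$ and $v=A(w)$ there. Extend $D$ inwards, up to $B({\mathcal A})$, by $C\circ A\circ B^{-1}$. Then the pair $(C,D)$ and the function $\tilde w$ are two uniformizations of the same sphere, with the same zero and the same pole. Hence $\tilde w$ is a constant multiple of $C(v)$. Since $v$ linearizes $L^+\psi^+$, the claim follows.

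In case (II) we replace the return maps of $S^-$ by their inverses and $w$ by $w/L^-$. This produces the data (II), and the same argument applies.
\end{proof}

\subsection{An algebraic lemma}
Put $e_j=w^{j+1}\partial/\partial w$, so that $[e_i,e_j]=(j-i)e_{i+j}$. Let $\bb$ be the space of finite linear combinations of the $e_j$ with $j\leq0$. Let $\psi=w+cw^{k+1}+\dots$ with $c\neq0$. We have
\begin{equation}\label{push}
\psi_*e_j=e_j+c(k-j)e_{j+k}+\dots,
\end{equation}
where the dots stand for terms of larger index. In particular $\psi_*e_0\notin\bb$.

We say that $\psi$ has property $(*)$ if there are $\kappa\geq1$, $\beta\in\C$ and $\zeta\in\bb$ such that
\[ \eta:=\psi_*(e_{-\kappa}+\beta e_0)\in\bb\qquad\text{and}\qquad\psi_*\zeta-[e_k,\eta]\in\bb . \]

\begin{lem}\label{alg}
If $\psi$ and $\psi^{-1}$ have property $(*)$, then $\psi$ is ramified M\"obius.
\end{lem}
\begin{proof}
Let ${\mathfrak g}$ be the space of Laurent polynomial vector fields whose image by $\psi_*$ is also a Laurent polynomial. Define the {\it degree} of a meromorphic vector field at a point as one minus its order. Under pull-back the degree is multiplied by the ramification index. Let $\xi=e_{-\kappa}+\beta e_0$ and $\xi'=e_{-\kappa'}+\beta'e_0$ be the fields given by $(*)$ for $\psi$ and for $\psi^{-1}$. The fields $\xi$ and $\psi^*\xi'$ belong to ${\mathfrak g}\cap\bb$. They have degrees $\kappa$ and $\kappa'$ at $0$.

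{\it Case 1: two elements of ${\mathfrak g}$ have distinct positive degrees at $0$.} Their quotient is a non-constant element of the field $\C(w)\cap\C(\psi(w))$. By L\"uroth's theorem this field is $\C(t)$, where $t=t_1(w)=t_2(\psi(w))$ with $t_1,t_2$ rational. Each element of ${\mathfrak g}$ is a derivation of both $\C(w)$ and $\C(\psi)$, hence of $\C(t)$. So it is the pull-back by $t_1$ of a rational vector field.

The dual form of $\xi$ is $w^{\kappa-1}dw/(1+\beta w^\kappa)$. If $\beta=0$ its only pole is $\infty$. If $\beta\neq0$ its poles are simple, with residue $-1/\beta$ at $\infty$ and $1/(\kappa\beta)$ at the others. All points in the $t_1$-fiber of a pole are poles, and their residues have positive ratios. So the fiber of $\infty$ is $\{\infty\}$.

At every point in the fiber of $0$ our two fields have distinct positive degrees. So one of them has a pole there, and the point is $0$. Thus $t_1$ is a M\"obius function of a power of $w$. The same holds for $t_2$, using $\xi'$. Hence $1/\psi^{d'}$ is a M\"obius function of $1/w^d$ for some $d,d'\geq1$. Since $\psi$ is tangent to the identity, $d=d'$ and $1/\psi^d-1/w^d$ is constant.

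{\it Case 2: all positive degrees at $0$ in ${\mathfrak g}$ coincide.} Then $\kappa=\kappa'$, and the elements of ${\mathfrak g}\cap\bb$ are combinations of $\xi$ and $e_0$. The field $\xi-\psi^*\xi'$ is a multiple of $e_0$ whose image lies in $\bb$, so it is zero. Now $\psi_*\xi=\xi'$ and (\ref{push}) give $\kappa=k$ and $\beta'=\beta+2kc$. Exchanging $\psi$ and $\psi^{-1}$ if necessary, we may assume $\beta'\neq0$.

Modulo $\bb$ we have $\psi_*\zeta\equiv[e_k,\xi']\equiv-k\beta'e_k$. In particular $\zeta\in{\mathfrak g}\cap\bb$. Subtracting a multiple of $\xi$, we may take $\zeta$ to be a non-zero multiple of $e_0$. Hence $\psi_*e_0=e_0+kce_k$, that is, $w\psi'=\psi(1+kc\psi^k)$. Its solution is $1/\psi^k=1/w^k-kc$.
\end{proof}

\subsection{The relative scale}
\begin{pro}\label{both}
Under the hypotheses of proposition \ref{one}, the pair $(\psi_2^-,\chi_2^-)$ is a simultaneous rescaling of $(\psi_1^-,\chi_1^-)$ outside a proper analytic subset of $S^-$.
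\end{pro}
\begin{proof}
Let $C_j(y,\Lambda)$ be the welding map of $\varphi_j$, for either set of data. For monomials $P,P'$ of equal weight put
\[ G(y,\Lambda)=P(C_1)P'(C_2)-P(C_2)P'(C_1). \]
This function is bounded and holomorphic for $y\in S^-$ and $\Lambda$ in a fixed disk. By proposition \ref{one}, lemma \ref{compat} and continuity, $G(y,\Lambda(y))=0$ for small $\mu$ on a real half-axis. So $G(y,0)$ is exponentially small there, and it vanishes identically by lemma \ref{uniq}. Dividing by $\Lambda$ and repeating, we get $G\equiv0$.

We have $\psi_2^-\not\equiv Id$. Otherwise $C_2\equiv Id$, and lemma \ref{compat} would give $\psi_2^+\equiv Id$. By lemma \ref{cycles}(b), outside a proper analytic set $\psi_1^-$ is not ramified M\"obius and $\psi_2^-\neq Id$. Fix such a $y$, and suppose that the two pairs are not simultaneous rescalings. We show that the first component of each set of data of $\varphi_1$ has property $(*)$. Applied to (I) and (II), this contradicts lemma \ref{alg}.

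Denote the data by $(\psi_j,\chi_j,a)$, and write $\psi_1=w+cw^{k+1}+\dots$ with $c\neq0$. By lemma \ref{mon}, $C_2=C_1^{[s]}$ for every small $\Lambda$. The factor $s$ is a $k$-th root of a quotient of coefficients that are non-zero at $\Lambda=0$. So we can choose it holomorphic in $\Lambda$. After rescaling $(\psi_2,\chi_2)$ we may assume $s(0)=1$. Then $\psi_1=\psi_2=\psi$ and $B_1=B_2=B$, whereas
\[ \chi_2-\chi_1=bw^{1-\kappa}+\dots,\qquad b\neq0,\quad\kappa\geq1 . \]
Let $s$ also denote multiplication by $s$. The two welding identities give
\[ B\circ m=m'\circ B,\qquad\text{where } m=A_1^{-1}\circ s\circ A_2,\quad m'=D_1^{-1}\circ s\circ D_2 . \]

We expand in powers of $\Lambda$. Both $m$ and $m'$ are the identity at $\Lambda=0$. By (\ref{A}) the coefficients of $m$ lie in $w\C[1/w]$. Hence those of $m'=B\circ m\circ B^{-1}$ are meromorphic inside $\psi(\Gamma)$, with a pole only at $0$. They are also holomorphic outside this curve and $O(w)$ at $\infty$. So they lie in $w\C[1/w]$ too. Thus $m$ and $m'$ act on $\C[1/w][[\Lambda]]$ and preserve the ideal $(1/w)$. Their formal logarithms belong to $\bb[[\Lambda]]$ and satisfy $B_*\log m=\log m'$.

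By (\ref{A}) we have $A_2-A_1=-b(a\Lambda)^\kappa w^{1-\kappa}+O(\Lambda^{\kappa+1})$. Suppose that $s-1$ had order less than $\kappa$. The leading term of $\log m$ would be a non-zero multiple of $e_0$, and we would get $\psi_*e_0\in\bb$. This is false, so
\[ \log m=-b(a\Lambda)^\kappa\sum_{i\geq0}\Lambda^i\xi_i,\qquad\log m'=-b(a\Lambda)^\kappa\sum_{i\geq0}\Lambda^i\eta_i, \]
with $\xi_i,\eta_i\in\bb$ and $\xi_0=e_{-\kappa}+\beta e_0$. Finally $B=B^\flat\circ\psi$, where
\[ B^\flat(w)=B(\Lambda w)/\Lambda=w+c\Lambda^kw^{k+1}+O(\Lambda^{k+1}). \]
The identity $\psi_*\log m=(B^\flat)^*\log m'$ therefore gives
\[ \psi_*\xi_0=\eta_0,\qquad\psi_*\xi_k=\eta_k+c[e_k,\eta_0]. \]
This is property $(*)$, with $\zeta=\xi_k/c$.
\end{proof}

\section{Conjugation near a good point}\label{sec:conj}
We now pass from return maps to conjugations, as in \cite{MRR,R2}. Suppose that both horn maps of $\varphi_1$ at the center of $Z$ are non-linear. Write $c_{j,i}$ for the coefficients of $\psi_j$ (if $i>0$) and of $\chi_j$ (if $i<0$). Shrinking $Z$ and $\mu_0$, we find $i_-<0<i_+$ such that $c_{1,i_+}$ and $c_{1,i_-}$ are bounded away from zero in both sectors.

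Consider a conjugation from $\varphi_1$ to $\varphi_2$ of the form $h_y(x)=x+x(x+\mu)O(1)$. The bound and the disk in $x$ are independent of $y$, and $\mu$ is small. Like $\varphi$, the map $h$ lifts to a map $H$ with $H-T$ bounded that commutes with translation by $\tau$. By lemma \ref{fatou} we have $\Phi_2\circ H=\Phi_1+\sigma(y)$. We say that $h$ {\it induces} $\sigma$. Then, at both ends,
\begin{equation}\label{sigma}
E_2(t+\sigma)=E_1(t)+\sigma,\qquad\text{equivalently}\qquad c_{1,i}=e^{2\pi\sqrt{-1}\,i\sigma}c_{2,i}\ \text{ for all }i .
\end{equation}

\begin{lem}\label{cent}
If $\varphi_1=\varphi_2$ and $y\in S^+$, then $h_y'(0)=e^{\sigma\mu}$ with $i_+\sigma\in\Z$.
\end{lem}
\begin{proof}
Equation (\ref{sigma}) gives $i_+\sigma\in\Z$. At the upper end $\Phi'\to1$, so $H(T)-T\to\sigma$. We conclude by using $e^{\mu T}=x/(x+\mu)$.
\end{proof}

\begin{lem}\label{conj}
Let $\sigma$ be a holomorphic solution of (\ref{sigma}) in a connected open subset of $S^+$ or $S^-$. Then $\sigma$ extends to that sector. It is induced by a conjugation $h=x+x(x+\mu)O(1)$ that is holomorphic in a neighborhood of $\{x=\mu=0\}\times Z$.
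\end{lem}
\begin{proof}
Let $S$ be the sector and let $s=e^{2\pi i\sigma}$. Let $d$ be the greatest common divisor of the indices with $c_{1,i}\not\equiv0$. Then $s^d$ is a product of powers of the quotients $c_{1,i}/c_{2,i}$. So it is meromorphic in $S$, and the relations $c_{1,i}=(s^d)^{i/d}c_{2,i}$ hold there. The indices $i_+$ and $i_-$ show that $|s^d|$ is bounded below and above. Hence $\sigma$ extends to $S$. It has a limit as $y\to(0,z)$, because $c_{1,i_+}/c_{2,i_+}$ has a non-zero limit.

We work over a relatively compact polydisk of $Z$. By (\ref{bdd}), $H=\Phi_2^{-1}\circ(\Phi_1+\sigma)$ is defined in $Q''=Q(R'',\pi/64)$ for $R''$ large and $\mu$ small, and $H-T$ is uniformly bounded. Equation (\ref{sigma}) gives $H(T+\omega)=H(T)+\omega$ in $Q''\cap(Q''-\omega)$. If $T$ and $T+m\omega$ lie in $Q''$, so do the intermediate translates. The translates of $Q''$ cover the set where $\delta$ exceeds some constant. Therefore $H$ descends to a conjugation $h_y=x+x(x+\mu)O(1)$ in a fixed disk, the singularities at the fixed points being removable. It is holomorphic in $y\in S$ and has a limit as $y\to(0,z)$.

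On each of the two components of $S^+\cap S^-$, the map $h$ induces a solution of (\ref{sigma}) for the other sector. Apply the above construction to the solution $\tilde\sigma$ coming from the first component. We get a conjugation $\tilde h$ on the other sector that equals $h$ on the first component. In particular $h$ and $\tilde h$ have the same limit at $\mu=0$. On the second component, the solutions induced by $h$ and $\tilde h$ differ by a constant in $\Z/i_+$. This constant is zero because the limits agree. So $h$ and $\tilde h$ define a bounded single-valued map for $\mu\neq0$, which extends to $\mu=0$.
\end{proof}

\begin{pro}\label{local}
Under the hypotheses of this section and of proposition \ref{one}, $\varphi_1$ and $\varphi_2$ are conjugated by some $h=x+x(x+\mu)O(1)$ near $\{x=\mu=0\}\times Z$. Every germ of such a conjugation at a point of this set extends along the whole set.
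\end{pro}
\begin{proof}
By proposition \ref{both}, equation (\ref{sigma}) has a solution at each point of an open subset of $S^-$. The number $e^{2\pi i\sigma}$ is one of the finitely many roots of order $i_+$ of $c_{1,i_+}/c_{2,i_+}$. So some holomorphic branch is a solution in a smaller open set, and lemma \ref{conj} applies. For the second claim, apply the lemma to the function induced by the germ.
\end{proof}

\section{Proof of theorem \ref{main}}\label{sec:glob}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear, so we assume (3). By (H1) the projection $\pi:\gamma\to(\C^n,0)$ is finite. By (H2) the component $\gamma$ has coordinates $(\mu,z)$ with $\lambda=e^\mu$. We take $P=(\mu,z)\in\gamma$ as the new parameter and move the fixed point $x(P)$ to $0$. This gives families
\[ \hat\varphi_{j,P}(x)=\varphi_{j,\pi(P)}(x+x(P))-x(P)=e^\mu x+O(x^2). \]
Near a double point the second fixed point is $-\mu$ times a unit. So one linear change of $x$ makes both families prepared, with the same $\mu'$. Thus proposition \ref{local} applies at every good point.

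\subsection{Resonant hypersurfaces}
Fix a large $q\in{\mathcal Q}$ and put $\mu_q=2\pi i/q$. On $\mu=\mu_q$ write
\[ \hat\varphi_j^q(x)=x+b_j(z)x^{\nu_j+1}+\dots,\qquad b_j\not\equiv0 . \]

\begin{lem}\label{unit}
We have $\nu_1=\nu_2$, and $b_1/b_2$ is holomorphic and nowhere zero.
\end{lem}
\begin{proof}
We work near a point $(\mu_q,z^0)$. Since $(\hat\varphi_j^q)'(0)=e^{q\mu}$, we can write
\[ \hat\varphi_j^q(x)-x=x\,(\mu-\mu_q-N_j(z,x))\,W_j, \]
where $W_j$ is a unit that equals $q$ at $x=0$, $\mu=\mu_q$. Thus $N_j=-b_jx^{\nu_j}/q+\dots$. We have $N_j(z^0,\cdot)\not\equiv0$, because $M_{q,P}(\varphi_2)=M_{q,P}(\varphi_1)\neq0$.

On the hypersurface $\mu=\mu_q+N_j$ the multiplier is $1-xW_j\,\partial N_j/\partial x$. Choose on it a coordinate $v=x+O(x^2)$, holomorphic in $z$, such that $xW_j\,\partial/\partial x=qv\,\partial/\partial v$. The multiplier becomes $1-qv\,\partial N_j/\partial v$.

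Fix a small annulus $r<|v|<2r$ on which $|N_1|$ is small and bounded below, uniformly for $z$ near $z^0$. Fix such a $z$. By hypothesis, for each $v$ in the annulus there is a point $v'$ in a fixed disk such that
\[ N_2(v')=N_1(v),\qquad v'N_2'(v')=vN_1'(v). \]
The modulus $|v'|$ is bounded below independently of $z$. The first equation has finitely many branches, so on some open set $v'$ is a holomorphic function of $v$. The two equations then give $dv'/v'=dv/v$. Hence $N_1(v)=N_2(cv)$, where $|c|$ is bounded above and below independently of $z$. Thus $\nu_1=\nu_2$ and $b_1=c^{\nu_1}b_2$. Riemann's extension theorem completes the proof.
\end{proof}

\subsection{Extension to the origin}
We claim that $\hat\varphi_1$ and $\hat\varphi_2$ are conjugated near the origin by a map $\hat h$ with $\hat h_P(0)=0$ and $\hat h_0'(0)=1$. If the origin is good, this is proposition \ref{local}.

Otherwise choose a good point near the origin, and linear coordinates $z=(z_1,z')$ in which it lies on the $z_1$-axis. In a disk of this axis, the points that are not double are isolated. The horn maps are locally holomorphic in the complement of these points, which is connected. So all but countably many points of the disk are good. Choose a circle $|z_1|=r$ of good points.

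By proposition \ref{local}, a local conjugation $\hat h$ can be continued along this circle. Put $c(P)=\hat h_P'(0)$, so that $c=1$ on $\mu=0$. By lemma \ref{cent}, one turn multiplies $c$ by $e^{\sigma\mu}$ with $\sigma$ a rational constant. Therefore $G=\partial\log c/\partial z_1$ is single-valued in a set
\[ \{|\mu|<\varepsilon,\ r-\varepsilon<|z_1|<r+\varepsilon,\ |z'|<\varepsilon\}. \]

On $\mu=\mu_q$ the equation $\hat h\circ\hat\varphi_1^q=\hat\varphi_2^q\circ\hat h$ gives $c^{\nu_1}=b_1/b_2$. By lemma \ref{unit}, $G(\mu_q,\cdot)$ extends holomorphically to $|z_1|<r+\varepsilon$. So the Laurent coefficients of $G$ of negative index in $z_1$ vanish on infinitely many hypersurfaces $\mu=\mu_q$, which accumulate on $\mu=0$. Hence they vanish identically. It follows that $c$ is single-valued and extends without zeros to $|z_1|<r+\varepsilon$. The extension equals $1$ on $\mu=0$.

For ${\rm Re}\,\mu\neq0$ let $K_j$ be the tangent to the identity Koenigs coordinate of $\hat\varphi_j$. We have $\hat h=K_2^{-1}\circ(cK_1)$. So $\hat h$ is single-valued, and for these $\mu$ its Taylor coefficients in $x$ are holomorphic in the whole disk $|z_1|<r+\varepsilon$. The Laurent coefficients of $\hat h$ of negative index in $z_1$ therefore vanish identically. Thus $\hat h$ extends to a neighborhood of the origin, and the claim is proved.

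\subsection{Descent}
The map $h_P(x)=x(P)+\hat h_P(x-x(P))$ conjugates $\varphi_{1,\pi(P)}$ to $\varphi_{2,\pi(P)}$. It permutes their common fixed points, whose number is bounded. Near the origin $h_P'$ is close to $1$. So the successive differences along a cycle of bounded length are nearly equal, and they can add up to zero only if they vanish. Hence $h_P$ fixes each of these points.

It remains to see that $h_P$ depends only on $\pi(P)$. Let $Y$ be an irreducible component at the origin of $\{(P,P')\in\gamma\times\gamma:\pi(P)=\pi(P')\}$. It has dimension $n$, and it projects finitely onto $\gamma$. The map $g=h_{P'}^{-1}\circ h_P$ is holomorphic over $Y$, commutes with $\varphi_{1,\pi(P)}$, and is the identity over the origin.

Apply lemma \ref{cent} over a neighborhood of a good point. We get $g'(x(P))=e^{m\mu/N}$ for some integers $m$ and $N>0$, first on an open subset of $Y$ and then on all of $Y$. A germ commuting with a hyperbolic germ is determined by its multiplier. So $g^N=\varphi_{1,\pi(P)}^m$ wherever $|\lambda|\neq1$, and hence everywhere. Over the origin this gives $\varphi_{1,0}^m=Id$, so $m=0$ by (H1). Then $g$ has multiplier $1$, and $g=Id$.

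Thus $h$ is a bounded function of $(x,\pi(P))$, holomorphic outside the branch locus of $\pi$ and hence everywhere. It is a special conjugation from $\varphi_1$ to $\varphi_2$. \qed

\section{The hypotheses}\label{sec:hyp}
Take $f$ to be a Weierstrass polynomial in $x$, holomorphic near a small closed polydisk $W$. Let ${\mathcal B}$ be the Banach space of continuous functions on $W$ that are holomorphic in its interior. The residual set in corollary \ref{generic} is a residual subset of $\{u\in{\mathcal B}:u(0)\neq0\}$, where $u$ stands for $(x+uf,y)$.

\begin{proof}[Proof of corollary \ref{generic}]
The set $\gamma=\{f=0\}$ is smooth and $\lambda=1+uf_x$ on it, so (H2) holds. The set $\{f=f_x=0\}$ is smooth. If $f_{xx}$ vanished identically on it, then $\partial/\partial x$ would be tangent to it, and we would get $f(x,0)\equiv0$. So there is a sequence of double points $P_l\to0$, possibly constant.

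A rational map of degree at least two has no iterate equal to the identity. Suppose that one of its horn maps at a double point is linear. The attracting Fatou coordinate $\Phi$ is holomorphic in the immediate basin. The inverse $\Psi$ of the repelling one is meromorphic in $\C$. With suitable normalizations $\Psi\circ\Phi=Id$ on an open set, and hence in the immediate basin. Then the map is injective there. This contradicts Fatou's theorem that the immediate basin contains a critical point. So (H1) and (H3) hold for rational families.

For each $q$, the set of $u$ such that $\varphi_P^q=Id$ for some $P\in\gamma\cap\frac12W$ is closed. For each $l$, the set of $u$ such that $P_l$ is not good is closed. These sets contain no polynomial $u$ that has constant leading coefficient in $x$ and does not vanish at the points $P_l$. Such polynomials are dense, so the sets are nowhere dense.
\end{proof}

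\begin{proof}[Proof of proposition \ref{siegel}]
Put $\lambda=e^{2\pi i\theta+y}$, $\lambda_0=e^{2\pi i\theta}$ and $V=\{|\arg(-y)|<\pi/4\}$. For $y\in V$ and $m\geq1$ we have
\[ |e^{my}-1|\leq C(1-|e^{my}|)\leq C|\lambda^m-1|, \]
and hence $|\lambda_0^m-1|\leq(1+C)|\lambda^m-1|$. Siegel's majorant series with the divisors $|\lambda_0^m-1|$ converges \cite{B}. So the Koenigs coordinates $K_y$ converge in a fixed disk and are uniformly bounded for small $y\in V$. The map
\[ g_y=K_y^{-1}\circ(\exp(e^{1/y})K_y) \]
commutes with $\varphi_y$ and is infinitely tangent to the identity as $y\to0$ in $V$.

We use the following theorem of Martinet and Ramis \cite{MR}. Every cocycle of sectorial parameterized diffeomorphisms infinitely tangent to the identity along $y=0$ is the coboundary of sectorial parameterized diffeomorphisms with a common asymptotic expansion. It gives a map $h_y$, defined in a sector of opening greater than $2\pi$ whose ends overlap in $V$, such that $h_{ye^{2\pi i}}=h_y\circ g_y$. After a translation, $h_y(0)=0$. The family $\tilde\varphi=h\circ\varphi\circ h^{-1}$ is single-valued and bounded, so it is holomorphic at $y=0$. It is locally conjugated to $\varphi$ for $y\neq0$, and $\lambda_0$ is not a root of unity. So it is isospectral to $\varphi$.

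Suppose that $H\in\diff{p}{2}$ conjugates $\varphi$ to $\tilde\varphi$. The function $\kappa(y)=(H_y^{-1}\circ h_y)'(0)$ has a non-zero limit at $0$, and one turn multiplies it by $\exp(e^{1/y})$. If $\lambda$ is a root of unity, then $\kappa(y)$ is the multiplier of a germ commuting with a resonant germ of infinite order. So $\kappa(y)$ is a root of unity. Hence $|\kappa|=1$ on both imaginary half-axes. By Schwarz reflection, $\log\kappa$ extends from the right half-disk to a whole disk. Thus $\kappa$ is single-valued, a contradiction.
\end{proof}

\end{document}
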